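\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\hv}{\mathbf{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{The category of finite dimensional representations of an infinitesimal Cherednik algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

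\begin{abstract}
We describe by explicit algebras all blocks of the category of finite dimensional representations of the infinitesimal Cherednik algebras $H_\zeta(\gl_n)$ and $H_\zeta(\spn_{2n})$, for every $\zeta\neq0$. For $\gl_n$, each block is the module category of a finite dimensional symmetric algebra. For $\spn_{2n}$, we classify the irreducible finite dimensional representations, compute their characters, show that they are finite in number, and find the representation type of each block. We also obtain the blocks of the corresponding finite $W$-algebras.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to determine the whole category of finite dimensional representations of the infinitesimal Cherednik algebras $H_\zeta(\g)$ of \cite{EGG}, where $\g$ is $\gl_n$ or $\spn_{2n}$. Such an algebra is generated by $\g$ and a $2n$-dimensional $\g$-module $E$, and the commutator of two vectors of $E$ is an element of $U(\g)$ prescribed by a polynomial $\zeta$. The basic examples are $U(\mathfrak{sl}_{n+1})$ and the semi-direct product of $U(\spn_{2n})$ with the Weyl algebra. Ding and Tsymbaliuk classified the irreducible finite dimensional representations of $H_\zeta(\gl_n)$ and showed that their $\gl_n$-types fill a rectangular box (\cite{DT}, Theorem 4.1). We strengthen this theorem in two directions: we drop irreducibility, and we include $\spn_{2n}$.

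Much of the later progress comes from \cite{LT}, where $H_\zeta(\g)$ is realized as a central quotient of the finite $W$-algebra of $\mathfrak{sl}_{n+m}$ or $\spn_{2n+2m}$ with Jordan type $(m,1^n)$ or $(2m,1^{2n})$. For $\gl_n$, this makes available the classification of irreducible modules in \cite{BK} and the diagrammatic approach to weight modules in \cite{KTWWY}. For $\spn_{2n}$, it reduces the irreducible modules to primitive ideals of $U(\spn_{2n+2m})$ by \cite{Lo}, and so to Kazhdan--Lusztig combinatorics. The classification of \cite{LO} concerns integral central characters, which give nothing here because the orbit is not special. We know of closed answers for $\spn_{2n}$ only when $n=1$ (\cite{Kh}) or $m=1$ (\cite{Pr}). Blocks of finite dimensional modules were described in \cite{Pe} for minimal nilpotent elements outside type $A$.

Our results are as follows. In Section \ref{sec:lattice}, we show that a module which is a sum of irreducible finite dimensional $\g$-modules amounts to a representation of $n$ commuting generalized Weyl algebras, all defined by one polynomial $Q$. In Section \ref{sec:finite}, we deduce the main result, Theorem \ref{thm:blocks}, which describes every block in terms of the roots of $Q$. The classification and characters of the irreducible representations follow in Theorem \ref{thm:irr}. In Section \ref{sec:weyl}, we compute $\Ext^1$ between irreducible modules, decide when complete reducibility holds, and prove that there are always enough finite dimensional projectives. For $\gl_n$ the block algebras are symmetric. For $\spn_{2n}$ there are finitely many blocks, and we find their representation type. Finally, in Section \ref{sec:W}, we treat the $W$-algebras themselves, whose blocks turn out to be the same in the two types. No other section uses $W$-algebras.

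\section{Basic Definitions}

We refer to $\g=\gl_n$ as \emph{type $A$} and to $\g=\spn_{2n}$ as \emph{type $C$}. Put $d=1$ in type $A$ and $d=2$ in type $C$. Let $V$ be the vector representation, of dimension $N=dn$, and let $E=V\oplus V^*$ in type $A$ and $E=V$ in type $C$. In both types $E$ has a basis $v_{\pm1},\ldots,v_{\pm n}$ of weights $\ep_{\pm i}=\pm\ep_i$, with $v_1,\ldots,v_n\in V$, and an invariant symplectic form with $\omega(v_i,v_{-i})=1$ for $i>0$. We identify $\g$ with $\g^*$ by the form $\frac1d\tr_V(AA')$, which makes $\ep_1,\ldots,\ep_n$ orthonormal. Another multiple of this form would only rescale the parameters $\zeta_j$ below.

Let $R$ be a finitely generated commutative $\CC$-algebra, the main case being $R=\CC$, and let $\zeta=\sum\zeta_ju^j\in R[u^d]$. Let $\hat\zeta\in R\otimes\End V\otimes U(\g)$ be the symmetrization of the polynomial function
\[
A\longmapsto\sum_j\zeta_j\,[\tau^j]\,(1-\tau A)^{-1}\det(1-\tau A)^{-1}\qquad(A\in\g),
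\]
where $[\tau^j]$ extracts a coefficient. The \emph{infinitesimal Cherednik algebra} $H_\zeta=H_\zeta(\g)$ is the quotient of $R\otimes(U(\g)\ltimes T(E))$ by the relations
\begin{equation}\label{eq:rel}
[v,v']=\omega(\hat\zeta v,v')\quad(v\in V,\ v'\in E),\qquad\text{and }[V^*,V^*]=0\text{ in type }A.
\end{equation}
These are the algebras of \cite{EGG} and \cite{DT}. In particular, $[v_j,v_{-j}]=\hat\zeta_{jj}$ for $j>0$.

We will use an integral formula of the kind found in \cite{EGG}, Section 4.2. Let $h$ be the element of the Cartan subalgebra corresponding to $\ep_1$. Let $\Av$ denote averaging over the adjoint action of the compact group $K=U(n)$ or $Sp(n)$, and put $\eta=\partial^N(u^N\zeta)$, where $\partial=\partial/\partial u$. Then
\begin{equation}\label{eq:int}
\hat\zeta=\frac1{(N-1)!}\Av\bigl(E_{11}\otimes\eta(h)\bigr).
\end{equation}
Indeed, $(1-\tau A)^{-1}\det(1-\tau A)^{-1}=\pi^{-N}\int_Vvv^*e^{-v^*(1-\tau A)v}dv$. The coefficient of $\tau^j$ is $\frac{(N+j)!}{j!(N-1)!}$ times the mean of $vv^*(v^*Av)^j$ over the unit sphere. This sphere is $Kv_1$, and for $v=kv_1$ the symmetrization of $(v^*Av)^j$ is $(\mathrm{Ad}_kh)^j$.

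Set $\delta(\theta)=2\sinh(\theta/2)$. Let $\mathcal D(\theta)=\delta(\theta)^n$ in type $A$ and $\mathcal D(\theta)=\cosh(\theta/2)\,\delta(\theta)^{2n}$ in type $C$.

\begin{definition}
A \emph{characteristic polynomial} of $\zeta$ is a solution $Q\in R[u^d]$ of
\begin{equation}\label{eq:char}
\mathcal D(\partial)\,Q=\partial^N(u^N\zeta).
\end{equation}
\end{definition}

In type $A$ this is a form of the equation in \cite{DT}, Theorem 3.2. Since $\mathcal D(\theta)/\theta^N$ is an even series with constant term $1$, there is a unique solution $Q_\zeta$ divisible by $u^N$, and it has the same leading term as $u^N\zeta$. The other solutions differ from it by elements of $R\otimes\mathcal P$, where $\mathcal P=\mathrm{span}(1,u^d,\ldots,u^{d(n-1)})$. Thus the general solution is
\[
\bQ(u)=Q_\zeta(u)+\sum_{j=0}^{n-1}q_ju^{dj}\in S[u],\qquad S=R[q_0,\ldots,q_{n-1}].
\]

Let $\Lambda$ be the set of $l\in\CC^n$ such that all $l_i-l_{i+1}$, and in type $C$ also $l_n$, are positive integers. For $l\in\Lambda$, let $V_l$ be the irreducible $\g$-module of highest weight $l-\rho$, where $\rho$ is half the sum of the positive roots. A module $M$ is \emph{integrable} if it is a direct sum of such $\g$-modules. We then write $M_l$ for its space of highest vectors of weight $l-\rho$, with $M_l=0$ for $l\notin\Lambda$, and $p$ for the projection of $M$ onto $\bigoplus M_l$ along $\mathfrak n^-M$. Here $\mathfrak n^-\subset\g$ is spanned by the negative root vectors.

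\section{The Lattice Model}\label{sec:lattice}

\begin{definition}
A \emph{lattice module} is a direct sum of $S$-modules $\bigoplus_{l\in\Lambda}M_l$ with $S$-linear operators $X_i$, $Y_i$ of degrees $\ep_i$, $-\ep_i$ ($1\le i\le n$), such that operators with different indices commute and
\begin{equation}\label{eq:gwa}
Y_iX_i=\bQ(l_i+\hf),\qquad X_iY_i=\bQ(l_i-\hf)\qquad\text{on }M_l.
\end{equation}
An operator whose target lies outside $\Lambda$ is zero, and the relations are still imposed in that case.
\end{definition}

\begin{theorem}\label{thm:lattice}
The assignment $M\mapsto\bigoplus M_l$ extends to an equivalence between the category of integrable $H_\zeta$-modules and the category of lattice modules.
\end{theorem}

\begin{remark}
The operators $X_i,Y_i$ are normalized step operators of Mickelsson and Zhelobenko (see \cite{Mo}), and the matrix $D$ below is that of Perelomov and Popov \cite{PP}. In type $A$, rings with relations of this kind were studied in \cite{HO}. There all $l_i-l_j+k$ with $k\in\ZZ$ are inverted, which excludes the weights in $\Lambda$.
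\end{remark}

\begin{proof}
The indices $a,b,c$ run over $\pm1,\ldots,\pm n$, and $l_{-i}=-l_i$. Write $a\succ b$ if $\ep_a-\ep_b$ is a positive root. In type $C$ this is the chain $1\succ\cdots\succ n\succ-n\succ\cdots\succ-1$. In type $A$ the chain is broken between $n$ and $-n$. If $a\succ b$ and $l\in\Lambda$, then $l_a-l_b$ is a positive integer. Put $\kappa_{ab}=2$ if $b=-a$ and $\kappa_{ab}=1$ otherwise. The polynomials
\[
g_a(l)=\prod_{b\succ a}(l_a-l_b),\qquad\phi_a(l)=g_a(l)\prod_{b\prec a}(l_a-l_b+\kappa_{ab})
\]
do not vanish on $\Lambda$.

Let $M$ be an integrable $\g$-module with a commuting action of $R$, and let $\hv\in M_l$ generate a copy of $V_l$. The module $E\otimes V_l$ is the direct sum of the $V_{l+\ep_a}$ with $l+\ep_a\in\Lambda$. It is generated by $E\otimes\hv$ over $U(\mathfrak n^-)$, so $p(v_a\otimes\hv)$ is a nonzero highest vector of $V_{l+\ep_a}$. Hence an $R$-linear $\g$-map $E\otimes M\to M$ is the same as an arbitrary family of $R$-linear maps
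\[
z_a:M_l\to M_{l+\ep_a},\qquad z_a\hv=p(v_a\hv).
\]
Similarly, $E\otimes E\otimes\hv$ generates $E\otimes E\otimes V_l$ over $U(\mathfrak n^-)$. Therefore the relations \eqref{eq:rel} hold on $M$ if and only if, for all $l$ and all $\hv\in M_l$,
\begin{align}
p([v_c,v_b]\hv)&=0&&(b\ne\pm c),\label{eq:R1}\\
p([v_j,v_{-j}]\hv)&=\langle\hat\zeta_{jj}\rangle\hv&&(1\le j\le n).\label{eq:R2}
\end{align}
Here $\langle x\rangle$ is the scalar by which an element $x\in U(\g)$ of weight zero acts on the highest vector of $V_l$.

We rewrite these conditions in terms of the $z_a$. For $i>0$ put $v^i=-v_{-i}$ and $v^{-i}=v_i$, so that $\omega(v^a,v_b)=\delta_{ab}$, and put $Z_i=-z_{-i}z_i$ and $Z_{-i}=z_iz_{-i}$. Define a triangular matrix $D$ by
\[
(D\xi)_b=l_b\xi_b+\sum_{a\succ b}\kappa_{ab}\xi_a.
\]
There is a unique vector $\xi^a$ with $D\xi^a=l_a\xi^a$, $\xi^a_a=1$, and $\xi^a_b=0$ unless $b\preceq a$.

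\begin{lemma}\label{lem:two}
{\rm 1.} Let $b\neq\pm c$. Then $p(v_cv_b\hv)$ equals $z_cz_b\hv-(l_c-l_b)^{-1}z_bz_c\hv$ if $c\succ b$, and $z_cz_b\hv$ otherwise.

{\rm 2.} We have $p(v^bv_b\hv)=\sum_a\xi^a_bZ_a\hv$.
\end{lemma}

\begin{proof}
Choose root vectors with $(e_\alpha,e_{-\alpha})=1$ and an orthonormal basis $h_i$ of the Cartan subalgebra. The operator $\Omega=\rho_1+\sum h_i\otimes h_i+\sum_\alpha e_\alpha\otimes e_{-\alpha}$ acts on $V_{l+\ep_a}\subset E\otimes V_l$ by $l_a$, as one sees from the Casimir eigenvalues. If $\alpha=\ep_a-\ep_b>0$, then $e_{-\alpha}e_\alpha v_b=\kappa_{ab}v_b$. Since $\sum_{a\succ b}\kappa_{ab}=\rho_1-\rho_b$, we get
\[
\Omega(v_b\otimes\hv)=l_b\,v_b\otimes\hv+\sum_{\alpha>0}e_{-\alpha}(e_\alpha v_b\otimes\hv).
\]
For a $\g$-map $\Phi$ from $E\otimes E\otimes V_l$ to an integrable module, put $\overline\Phi(v,v')=p\Phi(v\otimes v'\otimes\hv)$, and let $\Omega$ act on the last two factors. Because $p$ kills the image of $\mathfrak n^-$,
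\[
\overline{\Phi\Omega}(v,v_b)=l_b\overline\Phi(v,v_b)-\sum_{\alpha>0}\overline\Phi(e_{-\alpha}v,e_\alpha v_b).
\]
For $v=v_c$ with $c\ne\pm b$, the sum is $\overline\Phi(v_b,v_c)$ if $c\succ b$, and zero otherwise. For $v=v^b$, it is $-\sum_{a\succ b}\kappa_{ab}\overline\Phi(v^a,v_a)$. So the vector $\vec\Phi=(\overline\Phi(v^b,v_b))_b$ satisfies
\begin{equation}\label{eq:D}
\overrightarrow{\Phi\Omega}=D\vec\Phi.
\end{equation}

The map $v\otimes v'\otimes x\mapsto vv'x$ is the sum of its components $\Phi^a$ on the summands $E\otimes V_{l+\ep_a}$, where $\Phi^a=0$ if $l+\ep_a\notin\Lambda$. We have $\Phi^a\Omega=l_a\Phi^a$ and $\overline{\Phi^a}(v_c,v_a)=z_cz_a\hv$. For weight reasons, $\overline{\Phi^a}(v,v_b)=0$ unless $b\preceq a$. Thus \eqref{eq:D} gives $\overrightarrow{\Phi^a}=\xi^aZ_a\hv$, which proves part 2.

Now let $b\neq\pm c$. If $c\not\succ b$, then $(l_a-l_b)\overline{\Phi^a}(v_c,v_b)=0$, so $\overline{\Phi^a}(v_c,v_b)=\delta_{ab}z_cz_b\hv$. If $c\succ b$, then
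\[
(l_a-l_b)\overline{\Phi^a}(v_c,v_b)=-\overline{\Phi^a}(v_b,v_c)=-\delta_{ac}z_bz_c\hv.
\]
Summing over $a$ gives part 1.
\end{proof}

Put $\tilde z_a=g_a(l)z_a$ on $M_l$. We claim that \eqref{eq:R1} is equivalent to $[\tilde z_c,\tilde z_b]\hv=0$. Both conditions are empty unless $l+\ep_b+\ep_c\in\Lambda$, so assume this. By symmetry, assume also that $b\not\succ c$. Let $\lambda=(l_b+l_c+1)/(l_b+l_c)$ if $-c\succ b$ (equivalently, $-b\succ c$), and $\lambda=1$ otherwise. In the first case $l_b+l_c+2<0$, so $\lambda\ne0$. We have $g_c(l+\ep_b)=\lambda g_c(l)$. The ratio $g_b(l+\ep_c)/g_b(l)$ is $\lambda(1+\frac1{l_c-l_b})$ if $c\succ b$, and $\lambda$ otherwise. By Lemma \ref{lem:two},
\[
[\tilde z_c,\tilde z_b]\hv=\lambda\,g_b(l)g_c(l)\,p([v_c,v_b]\hv),
\]
and the claim follows.

By the same lemma, \eqref{eq:R2} is the linear system
\begin{equation}\label{eq:sys}
\sum_a(\xi^a_j+\xi^a_{-j})Z_a=\langle\hat\zeta_{jj}\rangle\qquad(1\le j\le n)
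\end{equation}
for the $2n$ operators $Z_a$ on $M_l$. For $Q\in\CC[u^d]$ and $i>0$, put
\[
Z_i(Q)=\frac{Q(l_i+\hf)}{\phi_i(l)},\qquad Z_{-i}(Q)=(-1)^N\frac{Q(l_i-\hf)}{\phi_{-i}(l)}.
\]

\begin{lemma}\label{lem:key}
If $Q,\zeta\in\CC[u^d]$ satisfy \eqref{eq:char}, then the numbers $Z_a(Q)$ satisfy \eqref{eq:sys} for every $l\in\Lambda$.
\end{lemma}

This is a residue computation, which we postpone to the Appendix. By linearity it holds over $R$.

The matrix $(\xi^a_b)$ is unitriangular, so \eqref{eq:sys} has rank $n$. The map $q\mapsto(Z_a(q))_a$ is injective on $\mathcal P$, because the numbers $(l_i+\hf)^d$ are distinct. By Lemma \ref{lem:key} with $\zeta=0$, its image is therefore the whole space of solutions of the homogeneous system. Hence \eqref{eq:R2} holds on $M_l$ if and only if $Z_a=Z_a(Q_l)$ for some $Q_l\in Q_\zeta+\mathcal P\otimes\End_R(M_l)$, and $Q_l$ is then unique.

Let $n_a$ be the number of $b\prec a$. Then $g_a(l)g_{-a}(l+\ep_a)=(-1)^{n_a}\phi_a(l)$ and $n_i+n_{-i}=N-1$. Set $X_i=\tilde z_i$ and $Y_i=-(-1)^{n_i}\tilde z_{-i}$. The equations $Z_a=Z_a(Q_l)$ become
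\[
Y_iX_i=Q_l(l_i+\hf),\qquad X_iY_i=Q_l(l_i-\hf).
\]
Let $q_j$ act on $M_l$ by the coefficient of $u^{dj}$ in $Q_l-Q_\zeta$. It remains to check that this defines an action of $S$ which commutes with the $X_i$, the $Y_i$, and all morphisms.

Suppose $l,l+\ep_i\in\Lambda$. The polynomial $X_iQ_l(u)-Q_{l+\ep_i}(u)X_i$ has degree less than $n$ in $u^d$. It vanishes at $u=l_j+\hf$ for $j\neq i$, since $X_i$ commutes with $Y_jX_j$. It also vanishes at $u=l_i+\hf$, where both terms are $X_iY_iX_i$. So it is zero, and the same argument applies to $Y_iQ_{l+\ep_i}(u)-Q_l(u)Y_i$. Finally, by interpolation, each $q_j$ acts on $M_l$ as an $R$-linear combination of $1$ and the $Y_iX_i$. Thus the $q_j$ commute with one another and with morphisms.
\end{proof}

\section{Finite Dimensional Representations}\label{sec:finite}

From now on, the leading coefficient of $\zeta$ is a nonzero complex number. We make no semisimplicity assumption on the center of $\gl_n$, and we record its nilpotent part by an extra variable $\nu$. In type $C$ we set $\nu=0$.

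\subsection{Description of the Blocks}
Let $\chi:S\to\CC$ be an algebra homomorphism and let $Q=\chi(\bQ)$. When $R=\CC$, choosing $\chi$ is the same as choosing a characteristic polynomial $Q$. Let $\Gamma$ be any coset of $\ZZ$ in $\CC$ in type $A$, and let $\Gamma=\hf+\ZZ_{\ge0}$ in type $C$. Denote by $s_1>\cdots>s_r$ the distinct roots of $Q$ in $\Gamma$, ordered by their real parts. Let $(\hat S,\mathfrak m)$ be the completion of $S[\nu]$ at the point given by $\chi$ and $\nu=0$, and put
\[
t_k=\bQ(s_k+\nu)\in\mathfrak m\qquad(1\le k\le r).
\]

Let $\mathcal J$ be the set of sequences $J=(j_1<\cdots<j_n)$ in $\{1,\ldots,r-1\}$, with the conventions $j_0=0$ and $j_{n+1}=r$. Two sequences are \emph{adjacent} if they differ in one entry only, and by $1$. For $J,J'\in\mathcal J$ and $0\le i\le n$, put
\[
\tau_i^{JJ'}=\prod_{\max(j_i,j_i')<k\le\min(j_{i+1},j'_{i+1})}t_k,
\]
an empty product being $1$. Define
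\[
B=B(\chi,\Gamma)=\bigoplus_{J,J'\in\mathcal J}B_{J'J},\qquad B_{J'J}=\hat S/(\tau_0^{JJ'},\ldots,\tau_n^{JJ'})\cdot f_{J'J}.
\]
The product is $\hat S$-bilinear, is zero when the inner indices differ, and is given otherwise by
\[
f_{J''J'}f_{J'J}=\prod_{i=1}^n\Biggl(\ \prod_{\max(j_i,j_i'')<k\le j_i'}t_k\prod_{j_i'<k\le\min(j_i,j_i'')}t_k\Biggr)f_{J''J}.
\]
The proof below shows that this is a well defined associative algebra.

\begin{theorem}\label{thm:blocks}
The blocks of the category of finite dimensional $H_\zeta$-modules are indexed by the pairs $(\chi,\Gamma)$ with $r>n$. The block of $(\chi,\Gamma)$ is equivalent to the category of finite dimensional $B(\chi,\Gamma)$-modules.
\end{theorem}

\begin{proof}
In type $C$ every finite dimensional module is integrable. In type $A$, let $\nu$ act as the nilpotent part of $\frac1n\mathrm{Id}\in\gl_n$. It commutes with $H_\zeta$, whose generators are eigenvectors of $\mathrm{ad}(\mathrm{Id})$. The twisted action $A\mapsto A-\nu\tr A$ of $\gl_n$ is integrable. By \eqref{eq:int}, it satisfies the relations over $R[\nu]$ in which $\eta(u)$ is replaced by $\eta(u+\nu)$. This construction is reversible, and the general solution of \eqref{eq:char} for the new parameter is $\bQ(u+\nu)$. So in both types Theorem \ref{thm:lattice} identifies our category with that of finite dimensional lattice modules over $S[\nu]$, for the polynomial $\bQ(u+\nu)$, on which $\nu$ is nilpotent. It splits according to the generalized eigenvalue $\chi$ of $S$ and the set $\Gamma$ containing the $l_i+\hf$. Fix $\chi$ and $\Gamma$.

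Consider a line graph whose edges are labelled by elements of $\hat S$. We attach to it the $\hat S$-linear category generated by two opposite arrows along each edge, both composites being equal to the label. Each morphism space is free of rank one on the shortest path. The composite of two shortest paths is the shortest path times the labels of the edges traversed twice. (This rule is associative, which proves freeness.)

Let $\mathcal Y$ be this category for the graph which has, for each $s\in\Gamma$, an edge joining $s-\hf$ to $s+\hf$ with label $\bQ(s+\nu)$. Our lattice modules are exactly the representations of $\mathcal Y^{\otimes n}$ which have finite total dimension and vanish outside $\Lambda$. Here the tensor power is taken over $\hat S$. Let $\mathcal Z$ be the category of the graph with vertices $0,\ldots,r$, whose $k$-th edge joins $k-1$ to $k$ and has label $t_k$.

Removing the edges $s_1,\ldots,s_r$ cuts the vertices of $\mathcal Y$ into intervals $I_0>I_1>\cdots>I_r$. All other edges have invertible labels. Define a functor $\mathcal Y\to\mathcal Z$ which sends $I_k$ to $k$, the edge $s_k$ to the $k$-th edge, and the two arrows of any other edge to $1$ and to its label. It is surjective on objects and sends shortest paths to unit multiples of shortest paths, so it is an equivalence. The interval $I_0$ is infinite, and $I_r$ is infinite in type $A$ and contains $0$ in type $C$. Hence the box $I_{j_1}\times\cdots\times I_{j_n}$ is a finite subset of $\Lambda$ if and only if $J\in\mathcal J$. We are left with the finite dimensional representations of $\mathcal Z^{\otimes n}$ which vanish outside $\mathcal J$.

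To identify these with $B$-modules, we show that the morphisms $J\to J'$ which factor through objects outside $\mathcal J$ span the ideal $(\tau_0^{JJ'},\ldots,\tau_n^{JJ'})$. Let $(k_1,\ldots,k_n)\notin\mathcal J$, and put $k_0=0$ and $k_{n+1}=r$. Then $k_i\ge k_{i+1}$ for some $0\le i\le n$. Each edge $k$ occurring in $\tau_i^{JJ'}$ satisfies $k\le k_i$ or $k>k_{i+1}$, so it is traversed twice by the $i$-th or the $(i+1)$-th coordinate. The composite is therefore divisible by $\tau_i^{JJ'}$. Conversely, given $i$, take $k_i=k_{i+1}=\min(j_{i+1},j'_{i+1})$ if $i>0$, or $k_1=0$ if $i=0$, and take the other coordinates from $J$. The composite through this object is exactly $\tau_i^{JJ'}f_{J'J}$.

It remains to see that the summand is indecomposable when $r>n$. The ideal $\mathfrak m$ kills any simple finite dimensional module, and modulo $\mathfrak m$ the $f_{J'J}$ with $J\ne J'$ span a nilpotent ideal. So the simple modules are the modules $L_J$, $J\in\mathcal J$, consisting of $\CC$ placed at $J$. If $J$ and $J'$ are adjacent, place $\CC$ at both and let one arrow between them act by $1$. Let $\mathfrak m$ and all other arrows act by $0$. This is a nonsplit extension. Since $\mathcal J$ is connected under adjacency, the proof is complete.
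\end{proof}

\begin{remark}
If $J$ is replaced by its complement in $\{0,\ldots,r\}$, then $B$ becomes a quotient of a base change of a bordered algebra of Ozsv\'ath and Szab\'o. Those algebras were related to subquotients of category $\mathcal O$ in type $A$ by Lauda and Manion \cite{LM}.
\end{remark}

\subsection{Irreducible Representations and Their Characters}
For $1\le j\le r-1$, the interval in the last proof is $I_j=\{s_{j+1}+\hf,s_{j+1}+\tfrac32,\ldots,s_j-\hf\}$.

\begin{theorem}\label{thm:irr}
Let $R=\CC$ and $\zeta\ne0$.

{\rm(a)} The irreducible finite dimensional $H_\zeta$-modules are in bijection with the triples $(Q,\Gamma,J)$, where $Q$ is a characteristic polynomial of $\zeta$ and $J\in\mathcal J$. As a $\g$-module,
\[
L_J=\bigoplus_{l\in I_{j_1}\times\cdots\times I_{j_n}}V_l.
\]

{\rm(b)} Let $l\in\Lambda$, and let $Q$ be the unique characteristic polynomial vanishing at $l_1+\hf,\ldots,l_n+\hf$. Then $l-\rho$ is the highest weight of an irreducible finite dimensional module if and only if $Q(l_n+\hf-k)=0$ for some integer $k\geq1$, with $k\le l_n$ in type $C$.

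{\rm(c)} In type $C$, the character of $L_J$ at the torus element with eigenvalues $e^{\pm\theta_k}$ is
\[
\frac{\det\bigl(\cosh(s_{j_i}\theta_k)-\cosh(s_{j_i+1}\theta_k)\bigr)_{i,k=1}^n}{\det\bigl(\sinh((n+1-i)\theta_k)\bigr)_{i,k=1}^n\ \prod_{k=1}^n2\sinh(\theta_k/2)}.
\]
\end{theorem}

\begin{proof}
The pullback of $L_J$ to $\mathcal Y^{\otimes n}$ is $\CC$ at each point of the box and zero elsewhere, which gives (a). The highest weight comes from the corner $l_i=s_{j_i}-\hf$. Conversely, these equations determine $Q$, $\Gamma$ and $J$ from $l$, and the condition in (b) says that $j_n\le r-1$. For (c), sum Weyl's formula over the box. Its numerator $\det(\sinh l_i\theta_k)$ is linear in each row, and $2\sinh(\theta/2)\sum_{x\in I_j}\sinh x\theta=\cosh s_j\theta-\cosh s_{j+1}\theta$.
\end{proof}

In type $A$, parts (a) and (b) recover \cite{DT}, Theorem 4.1. Note also that every polynomial in $u^d$ is a characteristic polynomial of some $\zeta$. So in both types every box contained in $\Lambda$ occurs: take $Q$ with roots exactly at its walls (and at their negatives in type $C$). For $\gl_n$ this is \cite{DT}, Theorem 4.2.

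\begin{example}
For $\spn_4$, take $Q=\prod_k(u^2-s_k^2)$ with $s=(\frac92,\frac52,\frac32,\frac12)$. The block has three irreducible modules, $V_{(2,1)}$, $V_{(3,1)}\oplus V_{(4,1)}$ and $V_{(3,2)}\oplus V_{(4,2)}$, of dimensions $1$, $14$ and $21$.
\end{example}

\section{Analogues of Weyl's Theorem}\label{sec:weyl}

In this section $R=\CC$ and $\zeta\neq0$. The coefficients of $q=\bQ-Q\in\hat S\otimes\mathcal P$, together with $\nu$ in type $A$, are coordinates of the power series ring $\hat S$. Modulo $\nu$ we have $t_k=q(s_k)$. By interpolation,
\begin{equation}\label{eq:gen}
\text{$\nu$ and any $n$ of the elements $t_k$ generate $\mathfrak m$.}
\end{equation}

\subsection{Complete Reducibility}

\begin{theorem}\label{thm:ext}
Let $L_J$ and $L_{J'}$ belong to the block of $(Q,\Gamma)$.

{\rm(a)} For $J\ne J'$, the space $\Ext^1(L_J,L_{J'})$ is $\CC$ if $J$ and $J'$ are adjacent, and zero otherwise.

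{\rm(b)} In type $C$, $\Ext^1(L_J,L_J)=0$. In type $A$, this space is $\CC$ if the derivative $Q'$ agrees with a polynomial of degree less than $n$ at all the points $s_{j_i}$, $s_{j_i+1}$, and zero otherwise.

{\rm(c)} All finite dimensional $H_\zeta$-modules are completely reducible if and only if $r\le n+1$ for all $(Q,\Gamma)$ and, in type $A$, $\sum_kQ'(s_k)\prod_{j\ne k}(s_k-s_j)^{-1}\neq0$ whenever $r=n+1$.
\end{theorem}

\begin{proof}
We view an extension as a representation of $\mathcal Z^{\otimes n}$. If $J\neq J'$, it consists of $\CC$ at $J$ and at $J'$. It is determined by the scalar on the arrow from $J$ to $J'$, if there is such an arrow, and we have seen that this scalar can be nonzero. This proves (a).

A self-extension is an $\hat S$-module of length two placed at $J$. The relations say that it is killed by all $t_{j_i}$ and $t_{j_i+1}$. So $\Ext^1(L_J,L_J)$ is the Zariski tangent space of the quotient of $\hat S$ by these elements. There are at least $n+1$ of them, and \eqref{eq:gen} settles type $C$. In type $A$ the tangent space is given by the equations $q(s_k)+\nu Q'(s_k)=0$, so a solution is determined by $\nu$, and (b) follows. Part (c) follows from (a) and (b), since $\mathcal J$ has a single element exactly when $r=n+1$.
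\end{proof}

\subsection{Projective Modules and Representation Type}

\begin{theorem}\label{thm:proj}
{\rm(a)} Each algebra $B$ is finite dimensional. Hence the category of finite dimensional $H_\zeta$-modules has enough projectives and injectives.

{\rm(b)} In type $A$, each $B$ is a symmetric algebra. In particular, the projective cover of an irreducible module is also its injective hull.

{\rm(c)} In type $C$, the algebra $H_\zeta$ has finitely many irreducible finite dimensional modules, and it has a smallest two-sided ideal of finite codimension.

{\rm(d)} In type $C$, a block has finite representation type if $r\le n+2$, or if $n=1$ and $r\le5$. It is tame if $(n,r)=(1,6)$, and wild in all other cases.
\end{theorem}

\begin{proof}
(a) The products $\tau_0^{JJ'},\ldots,\tau_n^{JJ'}$ involve disjoint sets of indices. So a prime ideal of $\hat S$ containing all of them contains $t_k$ for $n+1$ values of $k$. In type $A$ it then contains the $n$-th divided difference of $\bQ(u+\nu)$ at the corresponding points $s_k$. This is a polynomial in $\nu$ alone, and it is nonzero because $\deg Q\ge n$. Thus the prime contains $\nu$. In both types it equals $\mathfrak m$ by \eqref{eq:gen}, so $B_{J'J}$ is finite dimensional.

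(b) Here $\hat S$ has $n+1$ variables. For a system of parameters $\tau=(\tau_0,\ldots,\tau_n)$, let $\Res[x/\tau]$ be the Grothendieck residue. We use two of its properties (\cite{GH}, Section 5.1). First, $\Res[xy/\tau]$ is a perfect pairing on $\hat S/(\tau)$. Second, if $\tau'=(a_0\tau_0,\ldots,a_n\tau_n)$ is also a system of parameters, then $\Res[a_0\cdots a_nx/\tau']=\Res[x/\tau]$.

Define a linear form $T$ on $B$ by $T(xf_{JJ})=\Res[x/\tau^{JJ}]$ and $T(B_{J'J})=0$ for $J\ne J'$. Suppose $B_{J'J}\ne0$, so that no product $\tau_i^{JJ'}$ is empty. Then $\tau_i^{JJ}=a_i\tau_i^{JJ'}$, where $a_i$ is the product of the $t_k$ with $j_i<k\le\max(j_i,j_i')$ or $\min(j_{i+1},j'_{i+1})<k\le j_{i+1}$. The multiplication rule gives $f_{JJ'}f_{J'J}=a_0\cdots a_nf_{JJ}$. Therefore
\[
T(xf_{JJ'}\cdot yf_{J'J})=\Res[xy/\tau^{JJ'}].
\]
This is a perfect pairing between $B_{JJ'}$ and $B_{J'J}$, and it is unchanged when the factors are exchanged. So $T$ is a nondegenerate symmetric trace.

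(c) Write $Q_\zeta=\sum_{k=0}^ma_ku^{2n+2k}$ with $a_m\ne0$. Suppose that a characteristic polynomial $Q$ has roots $s_1>\cdots>s_{n+1}$ in $\Gamma$. Its $n$-th divided difference in the variable $u^2$ gives
\[
\sum_{k=0}^ma_kh_k(s_1^2,\ldots,s_{n+1}^2)=0,
\]
where the $h_k$ are the complete symmetric polynomials. Since $h_m\ge s_1^{2m}$ and $h_k=O(s_1^{2k})$, the root $s_1$ is bounded in terms of $\zeta$. As $Q$ is determined by $s_1,\ldots,s_n$, there are finitely many blocks and finitely many irreducible modules. By (a), the category has a finite dimensional projective generator. Its annihilator kills every finite dimensional module, and so is the required ideal.

(d) If $n=1$, then all $t_k$ are equal to the coordinate of $\hat S$. Eliminating it shows that $B$ is the preprojective algebra of type $A_{r-1}$. This algebra has finite type for $r-1\le4$, is tame for $r-1=5$, and is wild otherwise (see \cite{GLS}, Section 3).

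Now let $n\geq2$. If $r=n+1$, then $B=\CC$ by \eqref{eq:gen}. If $r=n+2$, then $J$ omits one element $i$ of $\{1,\ldots,n+1\}$, and again $B_{JJ}=\CC$ by \eqref{eq:gen}. If $J'$ omits $i'\ge i+2$, then $\tau_i^{JJ'}=1$ and $B_{J'J}=B_{JJ'}=0$. So the radical of $B$ has square zero. By Theorem \ref{thm:ext}, its separated quiver consists of two copies of $A_{n+1}$. Hence $B$ has finite type by Gabriel's criterion (\cite{ARS}, Section X.2).

If $r\ge n+3$, consider the five sequences which begin with $(1,2)$, $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$ and continue with $5,\ldots,n+2$. Their adjacency graph is a square with one extra edge attached. Orient each edge away from its end with even $j_1+j_2$. The resulting quiver is wild and has no paths of length two. Each of its representations becomes a $B$-module when $\mathfrak m$ and all other arrows act by zero. So $B$ is wild.
\end{proof}

\section{Passing to Finite $W$-Algebras}\label{sec:W}

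Let $R$ be the polynomial ring in the indeterminate coefficients of
\[
\zeta=u^m+\sum_{j\le m-2}\zeta_ju^j\quad(\text{type }A,\ m\ge2),\qquad\zeta=u^{2m}+\sum_{j\le m-1}\zeta_{2j}u^{2j}\quad(\text{type }C,\ m\ge1).
\]
The main theorem of \cite{LT} states that $H_\zeta$ is then isomorphic to the finite $W$-algebra $U(\mathfrak{sl}_{n+m},e)$ or $U(\spn_{2n+2m},e)$, where $e$ has Jordan type $(m,1^n)$ or $(2m,1^{2n})$. For $n<r\le n+m$, let $B_{n,m,r}$ be the algebra $B$ formed with independent variables $t_k$ in $\hat S=\CC[[t_1,\ldots,t_{n+m}]]$.

\begin{theorem}
For either $W$-algebra, the blocks of finite dimensional modules are indexed by the pairs $(Q,\Gamma)$ with $r>n$. Here $Q$ is a monic polynomial of degree $n+m$ in $u^d$, whose roots sum to zero in type $A$. Such a block has $\binom{r-1}n$ irreducible modules and is equivalent to the category of finite dimensional $B_{n,m,r}$-modules. In particular, it depends neither on the type nor on the multiplicities of the roots.
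\end{theorem}

\begin{proof}
By \eqref{eq:char}, the coefficients of $Q_\zeta$ and of $\zeta$ are related by a unitriangular substitution, and in type $A$ the coefficient of $u^{n+m-1}$ in $Q_\zeta$ is zero. This describes the points $\chi$. It also shows that $S[\nu]$ is the polynomial ring in the $n+m$ non-leading coefficients of $\bQ(u+\nu)$, viewed as a polynomial in $u^d$. The $t_k$ are affine functions of these coefficients. Their linear parts are independent because the $s_k^d$ are distinct and $r\le n+m$. So they extend to a coordinate system of $\hat S$, and Theorem \ref{thm:blocks} applies.
\end{proof}

\begin{example}
Let $e$ be minimal. In type $C$ this means $m=1$, and $B_{n,1,n+1}=\CC$ gives the complete reducibility proved in \cite{Pr}. In type $A$ it means $m=2$, the case left aside in \cite{Pe}. Here $B_{n,2,n+1}=\CC[[t]]$. For $r=n+2$, label $J$ by its missing element $i$. Then $B_{ii}=\CC[[t_i,t_{i+1}]]/(t_it_{i+1})$ and $B_{i,i+1}\cong B_{i+1,i}\cong\CC[[t_{i+1}]]$, while the other components vanish. So the block consists of the nilpotent representations of the doubled $A_{n+1}$ quiver with a loop at each end, in which arrows along different edges compose to zero. This is the quiver of the cuspidal blocks in \cite{GS}, the model suggested in \cite{Pe}. For the link between cuspidal modules and minimal $W$-algebras, see \cite{Li} and the references there.
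\end{example}

\appendix
\section*{Appendix: Proof of Lemma \ref{lem:key}}

We number the weights of $V$ by $1,\ldots,N$ in decreasing order, so that in type $C$ the index $-j$ becomes $j'=N+1-j$. Write $\oint f$ for the sum of the finite residues of a rational function $f(u)$. For $0\le k\le N$, put
\[
\Pi_k(u)=\prod_{j\le k}(u-l_j)\prod_{k<j\le N}(u+1-l_j),\qquad\Pi=\Pi_N,\qquad[Q]_k=\oint\frac{Q(u+\hf)}{\Pi_k(u)}.
\]
The roots of $\Pi_k$ are simple, and in type $C$ we have $\Pi_k(-1-u)=\Pi_{N-k}(u)$. For $0\le k\le n$, set
\[
k^*=n,\quad T_k(Q)=[Q]_n-[Q]_k\quad(\text{type }A),\qquad k^*=N-k,\quad T_k(Q)=[Q]_{N-k}\quad(\text{type }C).
\]
We will show that each side of \eqref{eq:sys}, summed over $k<j\le n$, equals $T_k(Q)$. This proves the lemma.

\medskip\noindent\emph{Step 1: a recursion.}
Let $(x-D)\xi=\epsilon\mathbf 1$, where $\epsilon$ is a scalar and $\mathbf 1=(1,\ldots,1)$, and put $\sigma_k=\epsilon+\xi_1+\cdots+\xi_k$. For $1\le k\le n$, the equations read $(x-l_k)\xi_k=\sigma_{k-1}$ and, in type $C$, also $(x+l_k)\xi_{k'}=\sigma_{k'-1}+\xi_k$. In type $A$ put $\gamma=1$ and $\hat\sigma_k=\sigma_k$. In type $C$ put
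\[
\gamma=\gamma(x)=\frac{2x+2}{2x+1},\qquad\hat\sigma_k=\gamma\sigma_k,\qquad\hat\sigma_{N-k}=\sigma_{N-k}+\frac{\sigma_k}{2x+1}\qquad(0\le k\le n).
\]
Then
\begin{equation}\label{eq:rec}
(x-l_k)\hat\sigma_k=(x+1-l_k)\hat\sigma_{k-1}\quad(1\le k\le N),\qquad\sum_{k<j\le k^*}\xi_j=\hat\sigma_{k^*}-\hat\sigma_k\quad(0\le k\le n).
\end{equation}
Only the first equality at an index $k'>n$ needs checking. There the difference of the two sides is
\[
\xi_k-\frac{\sigma_{k-1}+(x+1+l_k)\xi_k}{2x+1}=0.
\]

\medskip\noindent\emph{Step 2: the left side.}
Take $\xi=\xi^a$ with $1\le a\le N$, so that $x=l_a$ and $\epsilon=0$. Then $\hat\sigma_k=0$ for $k<a$, while $\hat\sigma_a$ is $\gamma(l_a)$ if $a\le n$ and $1$ if $a>n$. In either case $\phi_a=\hat\sigma_a\Pi_a'(l_a)$. By \eqref{eq:rec}, $\hat\sigma_k/\phi_a=1/\Pi'_k(l_a)$ for all $k\ge a$. Let $\varrho_k$ be the sum of the residues of $Q(u+\hf)/\Pi_k(u)$ at $l_1,\ldots,l_k$, and let $\varrho_k'=[Q]_k-\varrho_k$ be the sum of its other residues. We obtain
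\[
\sum_{a=1}^NZ_a(Q)\sum_{k<j\le k^*}\xi^a_j=\varrho_{k^*}-\varrho_k.
\]
In type $C$ this is the whole left side. The substitution $u\mapsto-1-u$ gives $\varrho_k=-\varrho'_{N-k}$, so the sum is $T_k(Q)$.

In type $A$ we have $\varrho_n=[Q]_n$, and we must add the contribution of the chain $-n\succ\cdots\succ-1$. The same computation for the sequence $(-l_n,\ldots,-l_1)$ shows that $\sum_{j>k}\xi^{-i}_{-j}$ equals $(-1)^{n-1}\phi_{-i}/\Pi'_k(l_i-1)$ for $i>k$, and zero for $i\le k$. So this chain contributes $-\varrho'_k$, and the total is again $T_k(Q)$.

\medskip\noindent\emph{Step 3: central elements.}
Let $F$ be a polynomial, odd in type $C$. Suppose that a central element $C\in U(\g)$ acts on every $V_l$ by $\oint F/\Pi$. Let $\Theta\in\End V\otimes U(\g)$ be the image of $\Delta(C)-1\otimes C$, where $\Delta$ is the coproduct. We claim that
\begin{equation}\label{eq:theta}
\sum_{k<j\le k^*}\langle\Theta_{jj}\rangle=
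\begin{cases}T_k\bigl(F(u+\hf)\bigr)&\text{in type }A,\\
2T_k\bigl(F(u+\hf)-F(u-\hf)\bigr)&\text{in type }C.\end{cases}
\end{equation}
Fix $l$. Subtracting from $F$ its remainder modulo $\Pi$ changes $C$ by a constant and changes neither side of \eqref{eq:theta}. So we may assume $F=\Pi G$, where $G$ is a polynomial, odd in type $C$. Then $C$ acts by zero on $V_l$. On $V_{l+\ep_a}\subset V\otimes V_l$ it acts by
\[
\oint G(u)\frac{u^d-l_a^d}{u^d-(l_a+1)^d}=f(l_a),\qquad f(u)=d\cdot\frac{G(u+1)}{\gamma(u)}.
\]
Note that $f$ is a polynomial. Thus $\Theta=f(\Omega)$ on $V\otimes V_l$. Applying \eqref{eq:D} repeatedly, starting from $\Phi=\omega\otimes1$, we see that $\langle\Theta_{jj}\rangle$ is the $j$-th entry of $f(D)\mathbf 1=\oint f(u)(u-D)^{-1}\mathbf 1$. For $\xi=(u-D)^{-1}\mathbf 1$, the recursion \eqref{eq:rec} gives $\hat\sigma_k=\gamma(u)\Pi(u+1)/\Pi_k(u)$. Hence
\[
\sum_{k<j\le k^*}\langle\Theta_{jj}\rangle=d\cdot\oint F(u+1)\Bigl(\frac1{\Pi_{k^*}(u)}-\frac1{\Pi_k(u)}\Bigr).
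\]
This is \eqref{eq:theta} in type $A$. In type $C$, substitute $u\mapsto-1-u$ in the second term.

\medskip\noindent\emph{Step 4: the right side.}
We work with formal Laurent series in $\theta$, coefficient by coefficient. The central element $C_\theta=\Av(e^{\theta h})$ acts on $V_l$ by
\begin{equation}\label{eq:norm}
\frac{\tr_{V_l}e^{\theta h}}{\dim V_l}=(N-1)!\,\frac{\delta(\theta)}{\mathcal D(\theta)}\oint\frac{e^{\theta u}}{\Pi(u)}.
\end{equation}
In type $A$ this is computed in the proof of \cite{DT}, Theorem 3.2, and the same method works in type $C$. The Weyl denominator is $\prod_i2\sinh\theta_i\prod_{i<j}(2\cosh\theta_i-2\cosh\theta_j)$. Expand the numerator along the line containing $\theta_1=\theta$, and let the other $\theta_i$ tend to zero. This gives
\[
\tr_{V_l}e^{\theta h}=\frac{\delta(\theta)}{\mathcal D(\theta)}\sum_{j=1}^n(-1)^{j-1}\sinh(l_j\theta)\dim V_{l\setminus l_j},
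\]
where $V_{l\setminus l_j}$ is the $\spn_{2n-2}$-module obtained by omitting $l_j$. By the dimension formula, $(-1)^{j-1}\dim V_{l\setminus l_j}/\dim V_l=2(N-1)!/\Pi'(l_j)$, and \eqref{eq:norm} follows. Since $\Pi$ is even in type $C$, we may replace $e^{\theta u}$ there by $\sinh\theta u$.

Put $W_\theta=\Av(E_{11}\otimes e^{\theta h})$ and apply Step 3 to $C_\theta$. In type $A$ we have $\Theta=(e^\theta-1)W_\theta$, and \eqref{eq:theta} gives
\[
\mathcal D(\theta)\sum_{k<j\le n}\langle(W_\theta)_{jj}\rangle=(N-1)!\,T_k(e^{\theta u}).
\]
In type $C$, the element $\Av(E_{NN}\otimes e^{\theta h})$ is the symplectic adjoint of $W_\theta$ in the first factor. Conjugation by a Weyl reflection shows that it also equals $W_{-\theta}$. Therefore $\Theta=(e^\theta-1)W_\theta+(e^{-\theta}-1)W_{-\theta}$ and $\Theta_{jj}+\Theta_{j'j'}=\delta(\theta)^2(W_\theta+W_{-\theta})_{jj}$. Now \eqref{eq:theta} gives
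\[
\mathcal D(\theta)\sum_{k<j\le n}\bigl\langle\hf(W_\theta+W_{-\theta})_{jj}\bigr\rangle=(N-1)!\,T_k(\cosh\theta u).
\]
By \eqref{eq:int} and \eqref{eq:char}, the last two displays say that $\sum_{k<j\le n}\langle\hat\zeta_{jj}\rangle=T_k(Q)$ for $Q=e^{\theta u}$ and $Q=\cosh\theta u$, respectively. The coefficients of these series span $\CC[u^d]$, so the lemma is proved. \qed

\end{document}
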